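\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
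\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\bn}{\mathsf{b}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Tel}{\mathsf{T}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\SU}{\on{SU}}
\newcommand{\red}{{\on{red}}}
\newcommand{\da}{\dasharrow}
\newcommand{\hh}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}
\renewcommand{\d}{\mathrm{d}}

\begin{document}
\sloppy
\title{Universality of the holonomy fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Given a free and proper Hamiltonian action of a Lie group $K$ on a finite-dimensional Poisson manifold $P$, the quotient $Q=P/K$ carries two structures. One is the Poisson structure defined by the bracket of invariant functions. The other takes the moment map into account: it is a Dirac structure in an exact Courant algebroid over $Q$, obtained by the reduction procedure of Bursztyn, Cavalcanti and Gualtieri \cite{bcg}.

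Cabrera, Gualtieri and Meinrenken \cite{cgm} found an infinite-dimensional situation in which only the second structure survives. Let $G$ be a connected finite-dimensional Lie group with a bi-invariant metric, and let
\[ \Hol\colon \A_\II\to G\]
be the \emph{holonomy fibration}, whose total space consists of the connections on $\II=[0,1]$. The covariant derivatives $\partial_A$, with boundary conditions in a Lagrangian subalgebra $\s\subseteq\overline{\g}\oplus\g$, define a Dirac structure on $\A_\II$ which meets the tangent bundle trivially without being complementary to it. This is called a \emph{weak Poisson structure}. Their main result \cite[Theorem 5.6]{cgm} identifies its reduction with the Dirac structure $G\times\s$ in the Courant algebroid of the Cartan 3-form. Periodic boundary conditions give the Cartan-Dirac structure, and the reduction of Hamiltonian spaces gives the correspondence of Alekseev, Malkin and Meinrenken \cite{amm} between loop group spaces and q-Hamiltonian spaces.

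In this paper we show that \emph{every exact Dirac structure arises from a holonomy fibration}. Let $\AA$ be an exact Courant algebroid over any manifold $Q$, which may be non-compact, or even a Hilbert manifold. Our main result, Theorem \ref{th:main}, gives a Lie group $G$ and an embedding $Q\subseteq G$ such that the standard Courant algebroid of the principal bundle
\[ P=\Hol^{-1}(Q)\to Q\]
reduces to $\AA$. Every Dirac structure $E\subseteq \AA$ is the reduction of a weak Poisson structure $\E$ on $P$, and their Hamiltonian spaces are in 1-1 correspondence. If $\dim Q<\infty$, then $\E$ is again described by the operators $\partial_A$, with boundary conditions that now depend on the holonomy. Since exactness is also necessary, this determines all Dirac structures which are reductions of this type. For compact $Q$ one can take $G=\SU(2)^k\times\R^N$. In general, the period group of $\AA$ need not be finitely generated, and then no finite-dimensional $G$ will do. We use instead a group of invertible elements in a completed limit of matrix algebras.

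One would like to delete the word `weak' from this statement. We prove that any Dirac structure in a standard Courant algebroid becomes a genuine Poisson structure, after taking the product with a Hilbert space and applying a gauge transformation (Theorem \ref{th:stab}). As a result, each of our $\E$ is gauge equivalent to a Poisson structure on $P$. Thus every exact Dirac structure is the reduction of a genuine Poisson structure, provided the gauge transformation is applied to the group action as well. It follows that every quasi-symplectic groupoid is Morita equivalent to a Hilbert Lie groupoid with a strongly symplectic form.

The proviso cannot be removed. The reduction of an invariant Poisson structure under a Hamiltonian action always has a complementary Dirac structure, and we show that the Cartan-Dirac structure of a compact non-abelian group has none (Theorem \ref{th:nogo}). Hence the weak Poisson structure of \cite{cgm} cannot be replaced with an invariant Poisson structure, on any principal bundle. Here we obtain a necessary condition only; we do not classify the reductions of invariant Poisson structures.

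The closest earlier work deals with particular examples. Xu \cite{xu} interpreted the correspondence of \cite{amm} as a Morita equivalence. Similar equivalences were found by Alekseev and Meinrenken \cite{am:vir} for the Virasoro algebra, and by Khazaeipoul \cite{kha} for the Adler-Gelfand-Dikii bracket. These papers start from a given infinite-dimensional Poisson structure, whereas we start from an arbitrary Dirac structure. Lagrangian subspaces serve as boundary conditions for $\d/\d t$ in \cite{am:dd}. L\^e \cite{le} constructed universal spaces for closed \emph{integral} forms on finite-dimensional manifolds; we need arbitrary periods, and a target that is a group. The use of traces on infinite matrix algebras to produce rational or real classes is familiar from operator $K$-theory, see e.g.~\cite{aas,sch}. Finally, Ariel, Rubio and Zambon \cite[Theorem 6.9]{arz} proved that, for a definite metric on a non-abelian $\g$, the diagonal in $\overline{\g}\oplus\g$ has no complementary Lagrangian subalgebra. This excludes the complements of the form $G\times\s$ to the Cartan-Dirac structure; Theorem \ref{th:nogo} excludes all complements.

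\section{Exact Dirac structures on Hilbert manifolds}

This section fixes our conventions, and recalls the parts of \cite[Section 2]{cgm} that will be needed.

\subsection{Conventions}\label{subsec:conv}
Manifolds are Hausdorff, second countable, and modeled on a real Hilbert space, possibly of finite dimension. The same applies to Lie groups and vector bundles. We will use the following standard facts \cite{eel,ktk,pal}. A manifold has smooth partitions of unity, satisfies de Rham's theorem, and has the homotopy type of a countable CW complex. It is diffeomorphic to a closed submanifold of a Hilbert space, and of some $\R^N$ if it has finite dimension. By Kuiper's theorem \cite{kui}, a vector bundle with infinite-dimensional fibers is trivial. (A continuous trivialization is made smooth by a partition of unity.)

\subsection{Dirac structures and Poisson structures}
Given a closed 3-form $\eta$ on $Q$, let $\T Q_\eta$ be the Courant algebroid $TQ\oplus T^*Q$ with anchor $\an(v+\mu)=v$, with metric $\la v_1+\mu_1,v_2+\mu_2\ra=\mu_1(v_2)+\mu_2(v_1)$, and with bracket
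\[ \Cour{v_1+\mu_1,v_2+\mu_2}=[v_1,v_2]+\L_{v_1}\mu_2-\iota_{v_2}\d\mu_1+\iota_{v_1}\iota_{v_2}\eta.\]
We write $\T Q$ if $\eta=0$. The \emph{exact} Courant algebroids over $Q$ are those isomorphic to some $\T Q_\eta$. Any 2-form $B$ defines an isomorphism
\[ e^B\colon \T Q_\eta\to \T Q_{\eta+\d B},\qquad v+\mu\mapsto v+\mu+\iota_vB,\]
called a \emph{gauge transformation} if $B$ is closed. The image of the homomorphism $H_3(Q,\Z)\to\R$ given by integration of $\eta$ is the \emph{period group} of $\eta$, or of the Courant algebroid.

A \emph{Dirac structure} in a Courant algebroid is a subbundle $E=E^\perp$ whose sections are closed under the bracket; it is called exact if the Courant algebroid is exact. For $E=E^\perp$, the expression $\la\Cour{s_1,s_2},s_3\ra$ is skew-symmetric in $s_i\in\Gamma(E)$, and hence depends only on their pointwise values. It is therefore enough to check involutivity on sections which span each fiber. A Dirac structure $E\subseteq\T Q$ is a \emph{weak Poisson structure} if $E\cap TQ=0$. It is a \emph{Poisson structure} if $E\oplus TQ=\T Q$, that is, if the projection $E\to T^*Q$ is an isomorphism. The two notions agree if $\dim Q<\infty$.

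\subsection{Morphisms and Hamiltonian spaces}
A \emph{Courant morphism} $R\colon\AA_1\da\AA_2$, with base map $\Phi\colon Q_1\to Q_2$, is an involutive Lagrangian subbundle of $\AA_2\times\overline{\AA}_1$ along the graph of $\Phi$. We write $x_1\sim_R x_2$ if it contains $(x_2,x_1)$; this implies $\Phi_*\an(x_1)=\an(x_2)$. A morphism between exact Courant algebroids is \emph{exact} if every tangent vector to $Q_1$ is of the form $\an(x_1)$ with $x_1\sim_R x_2$ for some $x_2$. By \cite[Propositions 2.14, 2.16]{cgm}, the exact morphisms $\T Q_{1,\eta_1}\da\T Q_{2,\eta_2}$ are the relations $\T\Phi_\omega$ given by
\[ v+\Phi^*\beta+\iota_v\omega\ \sim\ \Phi_*v+\beta,\]
where $\d\omega=\eta_1-\Phi^*\eta_2$. They compose as $\T\Phi_\omega\circ\T\Psi_\sigma=\T(\Phi\circ\Psi)_{\sigma+\Psi^*\omega}$.

A \emph{Hamiltonian space} for $(\AA,E)$ is a Courant morphism $S\colon \T M\da\AA$, with base map $\Phi$, such that for all $m\in M$ and $x\in E_{\Phi(m)}$ there is a unique $u\in T_mM$ with $u\sim_S x$. An exact Hamiltonian space for $(\T Q_\eta,E)$ is thus a triple $(M,\omega,\Phi)$ with $\d\omega=-\Phi^*\eta$ and $\ker\omega\cap\ker T\Phi=0$, such that the equations
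\begin{equation}\label{eq:ham}
\Phi_*u=v,\qquad \iota_u\omega=-\Phi^*\beta
\end{equation}
have a solution $u\in T_mM$ for every $v+\beta\in E_{\Phi(m)}$.

\section{Reduction along principal bundles}

Throughout this section, $\pi\colon P\to Q$ is a principal $K$-bundle. We let $K$ act on $\T P$ by the \emph{standard lift}, that is, by tangent and cotangent maps.

\subsection{Poisson presentations}\label{subsec:pres}
\emph{Generators} for the action are given by an equivariant linear map $\varrho\colon\kk\to\Gamma(\T P)$ such that $\Cour{\varrho(\xi),\cdot}$ is the Lie derivative along the generating vector field $\xi_P$. Suppose they span an isotropic subbundle, and let $C$ be its orthogonal. According to \cite{bcg} and \cite[Theorem 3.6, Remarks 3.7]{cgm}, the space $\Gamma(C)^K$ is closed under the bracket, and
\[ (\T P)_\red=(C/C^\perp)/K\]
is an \emph{exact} Courant algebroid over $Q$. The quotient map from $C$ defines a Courant morphism $q\colon \T P\da(\T P)_\red$. An invariant Dirac structure $\E$ containing the generators reduces to a Dirac structure $\E_\red=(\E/C^\perp)/K$. For a Poisson structure $\E$, containing the generators means that the $\xi_P$ are locally Hamiltonian, with the differentials of the Hamiltonians prescribed by $\varrho$.

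\begin{definition}
A \emph{(weak) Poisson presentation} of a Dirac structure $(\AA,E)$ over $Q$ consists of a principal bundle $P\to Q$, isotropic generators for the standard lift, an invariant (weak) Poisson structure $\E\subseteq\T P$ containing the generators, and an isomorphism $((\T P)_\red,\E_\red)\cong(\AA,E)$ over $Q$.
\end{definition}

Our presentations will come from 2-forms, as follows.

\begin{proposition}\label{prop:red}
Let $\eta\in\Omega^3(Q)$ be closed, and let $\varpi\in\Omega^2(P)^K$ satisfy $\d\varpi=-\pi^*\eta$.
\begin{enumerate}
\item[(a)] The sections $\varrho(\xi)=\xi_P+\iota(\xi_P)\varpi$ are isotropic generators. There is an isomorphism $(\T P)_\red\cong\T Q_\eta$ under which $q=\T\pi_\varpi$.
\item[(b)] Each Dirac structure $E\subseteq \T Q_\eta$ is the reduction of a unique invariant Dirac structure containing the generators, namely
\begin{equation}\label{eq:lift}
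\E=\{v+\pi^*\beta+\iota_v\varpi\mid \pi_*v+\beta\in E\}.
\end{equation}
\item[(c)] Suppose that no nonzero $v\in TP$ satisfies $\varpi(\xi_P,v)=0$ for all $\xi\in\kk$. Then $\E$ is a weak Poisson structure, for every $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The isomorphism $e^\varpi\colon\T P_{\pi^*\eta}\to\T P$ is equivariant, and takes $\xi_P$ to $\varrho(\xi)$. Since $\iota(\xi_P)\pi^*\eta=0$, the $\xi_P$ are isotropic generators for the action on $\T P_{\pi^*\eta}$. The orthogonal of their span is $TP\oplus\pi^*T^*Q$. Its invariant sections are of the form $v+\pi^*\beta$ with $v$ an invariant vector field and $\beta\in\Omega^1(Q)$, and the map $v+\pi^*\beta\mapsto\pi_*v+\beta$ to $\Gamma(\T Q_\eta)$ preserves metrics and brackets. This proves (a).

(b) A Lagrangian subbundle containing $C^\perp$ lies in $C$. Hence the invariant ones are exactly the pre-images \eqref{eq:lift} of Lagrangian subbundles $E\subseteq\T Q_\eta$. Each fiber of $\E$ is spanned by invariant sections, so $\E$ is involutive if and only if $E$ is.

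(c) If $v\in\E\cap TP$, then $\varpi(\xi_P,v)=\la\varrho(\xi),v\ra=0$ for all $\xi$.
\end{proof}

\subsection{Reduction of Hamiltonian spaces}
We keep the setting of Proposition \ref{prop:red}. By a \emph{Hamiltonian $K$-space} for $\E$ we mean a Hamiltonian space $\S\colon\T\M\da\T P$, with a $K$-action on $\M$ such that $\S$ is equivariant and $\xi_\M\sim_\S\varrho(\xi)$ for all $\xi\in\kk$. Its base map $\Psi\colon\M\to P$ is equivariant. Hence $\pi_M\colon \M\to M=\M/K$ is a principal bundle, and $\M=\Phi^*P$ for the induced map $\Phi\colon M\to Q$.

\begin{proposition}\label{prop:ham}
Reduction gives a 1-1 correspondence, up to isomorphism, between Hamiltonian $K$-spaces for $(\T P,\E)$ and Hamiltonian spaces for $(\T Q_\eta,E)$. It preserves exactness in both directions, and in the exact case the 2-forms $\sigma$ on $\M$ and $\omega$ on $M$ are related by
\[ \sigma=\pi_M^*\omega-\Psi^*\varpi.\]
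\end{proposition}
\begin{proof}
Fix $\Phi\colon M\to Q$, put $\M=\Phi^*P$, and let $q_M=\T(\pi_M)_0$. By \cite[Theorem 3.8]{cgm}, reduction is a bijection between equivariant Courant morphisms $\S\colon\T\M\da\T P$ over $\Psi$ with $\xi_\M\sim_\S\varrho(\xi)$, and Courant morphisms $S\colon\T M\da\T Q_\eta$ over $\Phi$. It satisfies
\begin{equation}\label{eq:square}
q\circ\S=S\circ q_M.
\end{equation}
Let $m\in\M$ and $z\in\E_{\Psi(m)}$, and let $x\in E$ be the image of $z$. We claim that $(\pi_M)_*$ is a bijection
\[ \{w\in T_m\M\mid w\sim_\S z\}\to\{u\in T_{\pi_M(m)}M\mid u\sim_S x\}.\]
It is well-defined by \eqref{eq:square}, and injective because $w$ is determined by $(\pi_M)_*w$ and $\Psi_*w=\an(z)$. If $u\sim_S x$, then $w=(u,\an(z))$ is tangent to $\M\subseteq M\times P$, and \eqref{eq:square} gives $z'$ with $w\sim_\S z'\sim_q x$. Since $z,z'$ have the same anchor and the same image $x$, they are equal. This proves the claim. Thus $\S$ is a Hamiltonian space if and only if $S$ is one.

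Since $q$ and $q_M$ are exact, and $\pi_M$ is a surjective submersion, each of $\S,S$ is exact if and only if the composition \eqref{eq:square} is exact. In that case \eqref{eq:square} reads as $\sigma+\Psi^*\varpi=\pi_M^*\omega$.
\end{proof}

\section{Stabilization of Dirac structures}

In this section we turn an arbitrary Dirac structure in a standard Courant algebroid into a Poisson structure, by adding infinitely many dimensions. The main step is a statement in linear algebra.

\subsection{The linear problem}
Let $T$ be a Hilbert space, and let $W=T\oplus T^*=L\oplus F$ be a splitting into Lagrangian subspaces. Denote by $\an,\bn$ the projections from $W$ to $T,T^*$. Let $V$ be the Hilbert space of square summable sequences $y=(v_n+\lambda_n)_{n\ge0}$, with $v_n\in T$ and $\lambda_n\in T^*$. For $n\ge1$, define $l_n\in L$ and $f_n\in F$ by
\begin{equation}\label{eq:wn}
w_n:=(v_n-v_{n-1})+\lambda_n=l_n+f_n.
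\end{equation}
Using primes for the corresponding quantities of a second element, put
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega\big((u,y),(u',y')\big)={}&\lambda_0(v_0'-u')-\lambda_0'(v_0-u)\\
&+\hh\sum_{n\ge1}\Big(\lambda_n(v_n'+v_{n-1}')-\lambda_n'(v_n+v_{n-1})+\la l_n-f_n,w_n'\ra\Big).
\end{split}
\end{equation}
This is a bounded form on $T\oplus V$ which vanishes on $T\times T$. It is skew-symmetric, since $\la l_n-f_n,w_n'\ra=\la l_n,f_n'\ra-\la f_n,l_n'\ra$. The summands are modeled on the 2-forms of the dual pairs of Frejlich and M\u{a}rcu\c{t} \cite{fm}, and their infinite repetition is a version of the Eilenberg swindle.

\begin{lemma}\label{lem:lin}
The map
\[ L\oplus V\to (T\oplus V)^*,\qquad (l_0,y)\mapsto \bn(l_0)+\Omega\big((\an(l_0),y),\,\cdot\,\big)\]
is an isomorphism.
\end{lemma}
\begin{proof}
Substituting $l_n-f_n=2l_n-w_n$ and $\lambda_n=\bn(l_n+f_n)$, the $n$-th term of the sum in \eqref{eq:Omega}, including the factor $\hh$, becomes
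\[ \lambda_n'\big(\an(l_n)-v_n\big)+\bn(l_n)(v_n')+\bn(f_n)(v_{n-1}').\]
An arbitrary element of $(T\oplus V)^*$ has the form
\[ (u',y')\mapsto\chi(u')+\sum_{n\ge0}\big(\lambda_n'(\phi_n)+\psi_n(v_n')\big),\]
with $\chi\in T^*$ and square summable sequences $\phi_n\in T$, $\psi_n\in T^*$. It is the image of $(l_0,y)$ if and only if
\begin{equation}\label{eq:system}
\begin{aligned}
\bn(l_0)-\lambda_0&=\chi,&\qquad \an(l_n)-v_n&=\phi_n\quad(n\ge0),\\
\lambda_0+\bn(f_1)&=\psi_0,&\qquad \bn(l_n+f_{n+1})&=\psi_n\quad(n\ge1).
\end{aligned}
\end{equation}
Since $v_{n+1}-v_n=\an(l_{n+1}+f_{n+1})$, these equations imply
\begin{equation}\label{eq:solve}
l_n+f_{n+1}=(\phi_n-\phi_{n+1})+(\psi_n+\delta_{n,0}\,\chi),\qquad n\ge0.
\end{equation}
As $W=L\oplus F$, this determines $l_n$ and $f_{n+1}$ for all $n\ge 0$, and hence also
\begin{equation}\label{eq:solve2}
v_n=\an(l_n)-\phi_n,\qquad \lambda_0=\bn(l_0)-\chi,\qquad \lambda_n=\bn(l_n+f_n)\quad(n\ge1).
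\end{equation}
Conversely, define $l_n,f_{n+1},v_n,\lambda_n$ by \eqref{eq:solve} and \eqref{eq:solve2}. These sequences are square summable. For $n\ge1$ we have
\[ v_n-v_{n-1}=\an(l_n-l_{n-1})+\phi_{n-1}-\phi_n=\an(l_n+f_n),\]
so that \eqref{eq:wn} holds, and then \eqref{eq:system} is immediate. Thus the map is a bounded bijection.
\end{proof}

\subsection{Gauge equivalence with a Poisson structure}
Let $\H$ be a separable Hilbert space of infinite dimension. For a Dirac structure $L\subseteq\T N$, the product $L\times T\H$ is a Dirac structure on $N\times\H$.

\begin{theorem}\label{th:stab}
For every Dirac structure $L\subseteq\T N$ there is an exact 2-form $B$ on $N\times\H$ such that $e^B(L\times T\H)$ is a Poisson structure.
\end{theorem}
\begin{proof}
If $\dim N=0$, take a constant symplectic form on $\H$. Otherwise, choose a Riemannian metric on $N$. It defines an involution of $\T N$ exchanging $TN$ and $T^*N$, which takes $L$ to a Lagrangian subbundle $F$. This is the orthogonal complement of $L$ for the fiberwise Hilbert inner product, hence $\T N=L\oplus F$. The construction above, applied fiberwise, gives a vector bundle $V\to N$ and a smooth family of skew forms $\Omega_x$ on $T_xN\oplus V_x$. By Kuiper's theorem, we may identify $V=N\times\H$.

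Define a 1-form on $N\times\H$ by
\[ \vartheta_{(x,y)}(u,z)=\Omega_x\big((0,y),(u,\hh z)\big),\qquad u\in T_xN,\ z\in\H.\]
Since $\vartheta$ is linear in $y$, and $\Omega_x$ vanishes on $T_xN\times T_xN$, we have $\d\vartheta=\Omega_x$ at $(x,0)$. By Lemma \ref{lem:lin}, the projection from $e^{\d\vartheta}(L\times T\H)$ to the cotangent bundle is an isomorphism along $N\times\{0\}$. Invertibility being an open condition, it is an isomorphism on a neighborhood of $N\times\{0\}$. Using a partition of unity, we find a smooth function $\epsilon>0$ on $N$ such that this neighborhood contains $U=\{(x,y)\mid \|y\|<\epsilon(x)\}$. The diffeomorphism
\[ \kappa\colon N\times\H\to U,\qquad (x,y)\mapsto\big(x,\ \epsilon(x)(1+\|y\|^2)^{-1/2}\,y\big)\]
commutes with the projection to $N$, and therefore preserves $L\times T\H$. Hence $B=\d(\kappa^*\vartheta)$ has the required property.
\end{proof}

\section{The holonomy fibration over a submanifold}

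Let $G$ be a connected Lie group, possibly of infinite dimension. A \emph{weak metric} on $G$ is a continuous, $\Ad$-invariant symmetric bilinear form $X\cdot Y$ on $\g$ with trivial kernel. With $\theta^L,\theta^R$ the Maurer-Cartan forms, it defines the closed \emph{Cartan 3-form}
\[ \eta_G=\tfrac1{12}\,\theta^L\cdot[\theta^L,\theta^L].\]
We first reduce the holonomy fibration over a submanifold of $G$, and then show that all closed 3-forms are obtained from such submanifolds.

\subsection{The 2-form on the space of connections}
Let $G_\II$ be the Lie group of paths $\II\to G$ of Sobolev class $1$, with Lie algebra $\g_\II$, and let $K=G_{\II,\partial\II}$ be the subgroup of paths with $k(0)=k(1)=e$. We describe a connection $A=g^*\theta^L$ by its parallel transport $g$, and accordingly put
\[ \A_\II=\{g\in G_\II\mid g(0)=e\},\qquad \Hol(g)=g(1).\]
For $\dim G<\infty$ this is the space of all $L^2$-connections \cite[Section 4.2]{cgm}. The map $\Hol$ is a principal $K$-bundle for the action $k.g=gk^{-1}$. By left trivialization, tangent vectors to $\A_\II$ are paths $\zeta\in\g_\II$ with $\zeta(0)=0$. The corresponding variation of $A$ is $\partial_A\zeta$, where
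\[ \partial_A=\partial+\on{ad}(A)=\Ad_{g^{-1}}\circ\,\partial\circ\Ad_g,\]
and the generating vector field of $\xi\in\kk$ is the left-invariant vector field $\xi$. For any $\xi\in\g_\II$, let $\la\d A,\xi\ra$ be the 1-form $\zeta\mapsto\int_\II\xi\cdot\partial_A\zeta$. Define a 2-form on $\A_\II$ by
\begin{equation}\label{eq:varpi}
\varpi_G(\xi,\zeta)=\hh\int_\II(\xi\cdot\partial_A\zeta-\zeta\cdot\partial_A\xi)
=\int_\II\xi\cdot\partial_A\zeta-\hh\,\xi(1)\cdot\zeta(1).
\end{equation}
For $\dim G<\infty$ this form and the next lemma are due, up to sign conventions, to \cite[Section 8.1]{amm}. We include the proof, since our metrics are only weak.

\begin{lemma}\label{lem:varpi}
The form $\varpi_G$ is $K$-invariant, and satisfies $\d\varpi_G=-\Hol^*\eta_G$. For $\xi\in\kk$ we have $\iota(\xi)\varpi_G=\la\d A,\xi\ra$. A tangent vector on which all these 1-forms vanish is zero.
\end{lemma}
\begin{proof}
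The element $k$ acts on tangent vectors by $\Ad_k$, and $\partial_{k.A}\circ\Ad_k=\Ad_k\circ\,\partial_A$. This gives the invariance. For left-invariant vector fields $\xi_1,\xi_2,\xi_3$, put
\[ c=\xi_1(1)\cdot[\xi_2(1),\xi_3(1)]=\sum_{\text{cyc}}\int_\II\partial_A\xi_1\cdot[\xi_2,\xi_3].\]
The part of $\varpi_G(\xi_2,\xi_3)$ depending on $A$ is $-\int_\II A\cdot[\xi_2,\xi_3]$. Together with \eqref{eq:varpi}, this shows
\[ \sum_{\text{cyc}}\L_{\xi_1}\big(\varpi_G(\xi_2,\xi_3)\big)=-c,\qquad
\sum_{\text{cyc}}\varpi_G([\xi_1,\xi_2],\xi_3)=c-\tfrac32c.\]
The difference is $\d\varpi_G(\xi_1,\xi_2,\xi_3)=-\hh c=-(\Hol^*\eta_G)(\xi_1,\xi_2,\xi_3)$.

The formula for $\iota(\xi)\varpi_G$ follows from \eqref{eq:varpi}. Suppose $\int_\II\xi\cdot\partial_A\zeta=0$ for all $\xi\in\kk$. Taking $\xi$ to be a test function times $X\in\g$, and letting $X$ run through a countable dense set, we find that $\partial_A\zeta$ lies in the kernel of the metric almost everywhere. Hence $\partial_A\zeta=0$, so $\Ad_g\zeta$ is constant. Since $\zeta(0)=0$, we conclude $\zeta=0$.
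\end{proof}

\subsection{Boundary conditions depending on the holonomy}
Let $Q\subseteq G$ be a submanifold, and let $\pi\colon P=\Hol^{-1}(Q)\to Q$ be the restriction of the holonomy fibration. For $\xi\in\g_\II$, denote by $\xi_P$ the tangent vector along which $A$ varies by $\partial_A\xi$, at those points where it is tangent to $P$. Put
\begin{equation}\label{eq:gen}
\varrho(\xi)=\xi_P+\la\d A,\xi\ra,
\end{equation}
with the 1-form pulled back to $P$.

\begin{proposition}\label{prop:sub}
The sections $\varrho(\xi)$, $\xi\in\kk$, are isotropic generators for the $K$-action on $\T P$, and $(\T P)_\red\cong\T Q_\eta$ with $\eta=\eta_G|_Q$. Every Dirac structure $E\subseteq\T Q_\eta$ is the reduction of a weak Poisson structure $\E$ containing the generators.

If $\dim Q<\infty$, the fiber of $\E$ at a connection with holonomy $a$ consists of all $\varrho(\xi)$, where $\xi\in\g_\II$ is such that $u=(\xi(1)^L-\xi(0)^R)|_a$ is tangent to $Q$ and
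\begin{equation}\label{eq:bc}
u+\hh\big(\theta^L\cdot\xi(1)+\theta^R\cdot\xi(0)\big)\big|_{T_aQ}\in E_a.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:varpi}, all parts of Proposition \ref{prop:red} apply to $\varpi_G|_P$. This proves the first paragraph.

Given $\xi\in\g_\II$, let $\xi_0=\Ad_{g^{-1}}\xi(0)$ and $\xi'=\xi-\xi_0$. Then $\partial_A\xi_0=0$, and $\xi'$ is the left trivialization of $\xi_P$. Its image under $T\Hol$ is $u$. For any tangent vector $\zeta$, Equation \eqref{eq:varpi} gives
\[ \int_\II\xi\cdot\partial_A\zeta=\varpi_G(\xi',\zeta)+\big(\hh\xi'(1)+\xi_0(1)\big)\cdot\zeta(1).\]
Since $\hh\xi'(1)+\xi_0(1)=\hh(\xi(1)+\Ad_{a^{-1}}\xi(0))$, this says that $\varrho(\xi)$ is $q$-related to the element in \eqref{eq:bc}. Now fix $\xi'$ and vary $\xi(0)$. The covector in \eqref{eq:bc} then runs through all of $T_a^*Q$, because $\dim Q<\infty$ and the metric has trivial kernel. Hence every element of $C$ is of the form $\varrho(\xi)$, and the description of $\E$ follows.
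\end{proof}

\begin{example}
Let $Q=G$ be finite-dimensional. The expression \eqref{eq:bc} is the image of $(\xi(0),\xi(1))$ under the isomorphism $G\times(\overline\g\oplus\g)\cong\T G_{\eta_G}$ of \cite[Section 2.6]{cgm}. For $E=G\times\s$, the boundary condition is $(\xi(0),\xi(1))\in\s$, and we recover the reduction in \cite[Theorem 5.6]{cgm}. As in that paper, one may work with connections of any Sobolev class $r\ge0$ when $\dim G<\infty$; the proofs above do not change.
\end{example}

\subsection{Realization of closed 3-forms}
Let $\Tel$ be the reduced mapping telescope of the sequence $S^3_2\to S^3_3\to S^3_4\to\cdots$ of 3-spheres, where $S^3_n\to S^3_{n+1}$ is the $(n+1)$-st power map of the group $\SU(2)$. This map acts on homotopy groups as multiplication by $n+1$, hence $\pi_j(\Tel)=\pi_j(S^3)\otimes\Q$. By Serre's theorem \cite{ser}, the groups $\pi_j(S^3)$ are finite for $j\ne3$, so that $\Tel$ is a $K(\Q,3)$. We identify $H_3(\Tel,\Z)=\Q$ by letting $S^3_n$ represent $1/n!$. The following lemma is proved in Appendix \ref{app}.

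\begin{lemma}\label{lem:alg}
There is a separable Hilbert space $\B$ with a continuous unital associative product, a weak metric on its group $\B^\times$ of invertible elements, and a base point preserving map $h\colon\Tel\to\B^\times$, such that the pullback of the class of the Cartan 3-form is the inclusion $H_3(\Tel,\Z)=\Q\to\R$.
\end{lemma}

\begin{theorem}\label{th:real}
Let $\eta$ be a closed 3-form on a manifold $Q$. There is a connected Lie group $G$ with a weak metric, and a closed embedding $f\colon Q\to G$, such that $f^*\eta_G-\eta$ is exact.

If $\dim Q<\infty$, then $G$ can be taken finite-dimensional if and only if the period group of $\eta$ is finitely generated. In this case one can take $G=\SU(2)^k\times\R^N$.
\end{theorem}
\begin{proof}
It is enough to find a smooth map $f_0\colon Q\to G_0$ such that $f_0^*\eta_{G_0}$ and $\eta$ define the same homomorphism $\on{per}\colon H_3(Q,\Z)\to\R$. Indeed, the two forms then differ by an exact form. Choose a closed embedding $i$ of $Q$ into a Hilbert space $\mathcal{V}$, finite-dimensional if $Q$ is, and regard $\mathcal{V}$ as an abelian group with the inner product as its metric. Its Cartan 3-form is zero, so we may take $G=G_0\times\mathcal{V}$ and $f=(f_0,i)$.

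The group $H_3(Q,\Z)$ is countable. Hence the $\Q$-span $\Lambda\subseteq\R$ of the periods has a countable basis $(r_j)_{j\in J}$, which we may rescale so that $0<r_j\le1$. The Hilbert space $\ell^2(J,\B)$ is an algebra with a continuous product, defined componentwise. Let $G_0$ be the identity component of the group of invertible elements $1+x$, $x\in\ell^2(J,\B)$, in its unitization. It is an open subset of an affine Hilbert space, and is a Lie group with the weak metric
\[ X\cdot Y=\sum_{j\in J}r_j\,X_j\cdot Y_j.\]
Let $\Tel^{(J)}$ be the union of the finite subproducts of $\Tel^J$, with the CW topology. It is a $K(\Lambda,3)$, where we identify $H_3(\Tel^{(J)},\Z)=\bigoplus_J\Q$ with $\Lambda$ by means of the basis. Applying $h$ in each component gives a continuous map $\Tel^{(J)}\to G_0$. By Lemma \ref{lem:alg} and the choice of metric, it pulls $[\eta_{G_0}]$ back to the inclusion $\Lambda\to\R$.

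By the universal coefficient theorem, $\on{per}\colon H_3(Q,\Z)\to\Lambda$ comes from a class in $H^3(Q,\Lambda)$. It is therefore induced by a continuous map $Q\to\Tel^{(J)}$. Compose with the map to $G_0$. Since $G_0$ is open in an affine Hilbert space, a partition of unity on $Q$ gives a smooth map homotopic to this composition. This is the desired $f_0$.

Suppose now that $\dim Q<\infty$, and that the period group has a finite $\Z$-basis $r_1,\dots,r_k$. Write $\on{per}=\sum_j r_jc_j$ with $c_j\colon H_3(Q,\Z)\to\Z$. Each $c_j$ is induced by a map from $Q$ to $K(\Z,3)$. The latter has a CW model with finite skeleta \cite[Section 4.C]{hat}, so by cellular approximation we may assume that the map has values in a finite subcomplex. Its composition with the map $K(\Z,3)\to\Tel$ inducing $\Z\subseteq\Q$ then lands in a finite part of the telescope, which deformation retracts onto some $S^3_{n_j}$. After smoothing, we obtain a map $Q\to\SU(2)$ inducing $n_j!\,c_j$ on $H_3$. Take $f_0\colon Q\to\SU(2)^k$ with these components, and scale the metric on the $j$-th factor so that its Cartan 3-form has integral $r_j/n_j!$.

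Conversely, if $G$ is connected and finite-dimensional, then $H_3(G,\Z)$ is finitely generated. Hence so is the period group of $\eta_G$, and its subgroup given by the periods of $f^*\eta_G$.
\end{proof}

\begin{example}
Remove the points $(n,0,0,0)$, $n\ge1$, from $\R^4$. By de Rham's theorem, the complement carries a closed 3-form with period $1/n$ around the $n$-th point. The period group is $\Q$, so $G$ must be infinite-dimensional.
\end{example}

\section{Dirac reduction for arbitrary exact Courant algebroids}

We now combine the results of the last three sections.

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\AA$ be an exact Courant algebroid over a manifold $Q$. There is a connected Lie group $G$ with a weak metric, and a closed embedding $Q\subseteq G$, such that the following holds for the principal $K=G_{\II,\partial\II}$-bundle $P=\Hol^{-1}(Q)$ with the generators \eqref{eq:gen}.
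\begin{enumerate}
\item[(a)] The reduced Courant algebroid $(\T P)_\red$ is isomorphic to $\AA$.
\item[(b)] Every Dirac structure $E\subseteq\AA$ is the reduction of a unique invariant weak Poisson structure $\E$ on $P$ containing the generators.
\item[(c)] Reduction is a 1-1 correspondence between (exact) Hamiltonian $K$-spaces for $(\T P,\E)$ and (exact) Hamiltonian spaces for $(\AA,E)$.
\item[(d)] For every $E$ there is an exact 2-form $B$ on $P$ such that $e^B\E$ is a Poisson structure.
\end{enumerate}
If $\dim Q<\infty$ and the period group of $\AA$ is finitely generated, in particular if $Q$ is compact, one can take $G=\SU(2)^k\times\R^N$.

Consequently, a Dirac structure has a weak Poisson presentation if and only if it is exact.
\end{theorem}
\begin{proof}
Write $\AA=\T Q_\eta$. Theorem \ref{th:real} gives $Q\subseteq G'$ and $\gamma\in\Omega^2(Q)$ with $\eta_{G'}|_Q=\eta+\d\gamma$. Let $G=G'\times\R$, and embed $Q$ as $Q\times\{0\}$. By Lemma \ref{lem:varpi}, the invariant 2-form
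\begin{equation}\label{eq:varpi2}
\varpi=\varpi_G|_P+\pi^*\gamma
\end{equation}
satisfies $\d\varpi=-\pi^*\eta$, defines the generators \eqref{eq:gen}, and has the property required in Proposition \ref{prop:red}(c). Parts (a), (b), (c) thus follow from Propositions \ref{prop:red} and \ref{prop:ham}.

For (d), let $P',\varpi',\E'$ be the corresponding objects for $G'$. Then $P=P'\times\H$, where $\H$ is the Hilbert space of real functions on $\II$ of Sobolev class $1$ vanishing at the end points. Furthermore $\varpi=\varpi'+\varpi''$, where $\varpi''$ is a constant, hence exact, 2-form on $\H$. By \eqref{eq:lift},
\[ \E=e^{\varpi''}(\E'\times T\H).\]
Theorem \ref{th:stab} gives an exact 2-form $B'$ such that $e^{B'}(\E'\times T\H)$ is a Poisson structure. Take $B=B'-\varpi''$.

The last assertion follows from (a) and (b), together with the exactness of $(\T P)_\red$ for any principal bundle and any isotropic generators (Section \ref{subsec:pres}).
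\end{proof}

\begin{remark}
Since $B$ is closed, $e^B$ is an automorphism of $\T P$. Conjugating the standard lift by $e^B$, we obtain a $K$-action on $\T P$ with isotropic generators $e^B\varrho(\xi)$. For this action, $(\AA,E)$ is the reduction, in the sense of \cite{bcg,cgm}, of the Poisson structure $e^B\E$.
\end{remark}

\subsection{Strongly symplectic Hamiltonian spaces}
The Poisson structure $e^B\E$ is given by \eqref{eq:lift}, with the 2-form \eqref{eq:varpi2} replaced by $\widetilde\varpi=\varpi+B$. Recall that a closed 2-form $\sigma$ is \emph{strongly symplectic} if $\sigma^\flat\colon w\mapsto\iota_w\sigma$ is a fiberwise isomorphism.

\begin{proposition}\label{prop:strong}
Let $\pi\colon P\to Q$ be a principal bundle, and $E\subseteq \T Q_\eta$ a Dirac structure. Suppose $\widetilde\varpi\in\Omega^2(P)$ satisfies $\d\widetilde\varpi=-\pi^*\eta$, and that \eqref{eq:lift} for $\widetilde\varpi$ is a Poisson structure. For every finite-dimensional exact Hamiltonian space $(M,\omega,\Phi)$ for $E$, the form $\sigma=\pi_M^*\omega-\Psi^*\widetilde\varpi$ on $\M=\Phi^*P$ is strongly symplectic.
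\end{proposition}
\begin{proof}
The form is closed since $\d\omega=-\Phi^*\eta$. By the Poisson property, every $\mu\in T^*P$ can be written as $\mu=\pi^*\beta+\iota_v\widetilde\varpi$ with $\pi_*v+\beta\in E$. By \eqref{eq:ham}, there is $u\in TM$ with $\Phi_*u=\pi_*v$ and $\iota_u\omega=-\Phi^*\beta$. Then $w=(u,v)$ is tangent to $\M$, and $\iota_w\sigma=-\Psi^*\mu$. Thus the range of $\sigma^\flat$ contains $\Psi^*T^*P$. By the definition of $\sigma$, it then also contains $\pi_M^*\omega^\flat(TM)$.

Since $\dim M<\infty$ and $\ker\omega\cap\ker T\Phi=0$, we have $T^*M=\omega^\flat(TM)+\Phi^*T^*Q$. Hence the range of $\sigma^\flat$ contains $\pi_M^*T^*M+\Psi^*T^*P=T^*\M$. A surjective skew-symmetric operator is injective.
\end{proof}

Let $\G\rightrightarrows Q$ be a finite-dimensional \emph{quasi-symplectic groupoid} \cite{bcwz,xu}, with source and target maps $\mathsf{s},\mathsf{t}$. That is, $\dim\G=2\dim Q$, and we are given a closed 3-form $\eta$ on $Q$ and a multiplicative 2-form $\omega$ on $\G$ with
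\[ \d\omega=\mathsf{s}^*\eta-\mathsf{t}^*\eta,\qquad \ker\omega\cap\ker T\mathsf{s}\cap\ker T\mathsf{t}=0.\]
Pulling back $\G$ along a surjective submersion, and changing $(\omega,\eta)$ by the coboundary of a 2-form on the units, are Morita equivalences in the sense of \cite{xu}.

\begin{corollary}
For every finite-dimensional quasi-symplectic groupoid $\G\rightrightarrows Q$ there is a principal bundle $\pi\colon P\to Q$, and a 2-form $\widetilde\varpi$ with $\d\widetilde\varpi=-\pi^*\eta$, such that the pullback groupoid $P\times_Q\G\times_QP\rightrightarrows P$ with the multiplicative form
\[ \on{pr}_2^*\omega-\on{pr}_1^*\widetilde\varpi+\on{pr}_3^*\widetilde\varpi\]
is strongly symplectic.
\end{corollary}
\begin{proof}
By \cite{bcwz}, there is a Dirac structure $E\subseteq\T Q_\eta$ such that $(\G,\omega,(\mathsf{t},\mathsf{s}))$ is an exact Hamiltonian space for $E\times E^-\subseteq\T Q_\eta\times\T Q_{-\eta}$. Here $E^-$ is obtained from $E$ by changing the sign of the covectors. Choose $P$ and $\widetilde\varpi=\varpi+B$ for $E$ as above, and apply Proposition \ref{prop:strong} to $P\times P\to Q\times Q$, with the form $\widetilde\varpi$ on the first factor and $-\widetilde\varpi$ on the second.
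\end{proof}

\section{Invariant Poisson structures}

The form $B$ in Theorem \ref{th:main}(d) is not required to be $K$-invariant. If it were invariant, then $e^B\E$ with the generators $e^B\varrho(\xi)$ would be a Poisson presentation of $(\AA,E)$. In this section we show that such a presentation need not exist.

\subsection{Dirac complements}
A \emph{Dirac complement} to $E\subseteq\AA$ is a Dirac structure $F$ with $\AA=E\oplus F$.

\begin{proposition}\label{prop:comp}
If $(\AA,E)$ has a Poisson presentation, then $E$ has a Dirac complement.
\end{proposition}
\begin{proof}
We have $\T P=\E\oplus TP$ and $C^\perp\subseteq\E\subseteq C$. The projection to $TP$ along $\E$ therefore preserves $C$, and $C=\E\oplus(C\cap TP)$ is a decomposition into invariant subbundles. Hence $C\cap TP$ descends to an isotropic complement $F$ of $E$ in $\AA$. An isotropic complement to a Lagrangian subbundle is Lagrangian. The sections of $F$ lift to $\Gamma(C)^K\cap\Gamma(TP)$, and both of these spaces are closed under the bracket. Thus $F$ is involutive.
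\end{proof}

\subsection{The Cartan-Dirac structure}
For a finite-dimensional Lie group $G$ with a bi-invariant metric, the Cartan-Dirac structure $E\subseteq\T G_{\eta_G}$ is spanned by the sections $X^L-X^R+\hh(\theta^L+\theta^R)\cdot X$, $X\in\g$. In particular, $\an(E_g)$ is the tangent space to the conjugacy class of $g$.

\begin{theorem}\label{th:nogo}
Let $G$ be a compact, connected, non-abelian Lie group with a bi-invariant metric of any signature. Then the Cartan-Dirac structure has no Dirac complement. Consequently it has no Poisson presentation, and no weak Poisson presentation with $\dim P<\infty$.
\end{theorem}
\begin{proof}
Suppose $F$ is a Dirac complement. Then
\begin{equation}\label{eq:trans}
\an(E_g)+\an(F_g)=T_gG\qquad\text{for all }g\in G.
\end{equation}
Let $Z\subseteq G$ be the closed set where $\an(F_g)\ne T_gG$, and let $Z'$ be the union of the conjugacy classes meeting $Z$. Since $G$ is compact, $Z'$ is compact.

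The set $Z$ is a union of leaves of the Lie algebroid $F$, namely those of dimension less than $\dim G$. For any leaf $\mathcal{O}$, Equation \eqref{eq:trans} shows that
\[ G\times\mathcal{O}\to G,\qquad (k,x)\mapsto kxk^{-1}\]
is a submersion, and so has open image. Hence $Z'$ is open. On the other hand, $\an(E_e)=0$, so \eqref{eq:trans} gives $e\notin Z$, and therefore $e\notin Z'$. Since $G$ is connected, it follows that $Z'$ and $Z$ are empty.

Thus $\an\colon F\to TG$ is an isomorphism, and $F=e^\omega(TG)$ for a 2-form $\omega$. The involutivity of $F$ says that $\d\omega=\eta_G$. But $\eta_G$ is nonzero because $\g$ is non-abelian, and a nonzero bi-invariant form on a compact connected Lie group is not exact. This contradiction proves the first claim. The others follow from Proposition \ref{prop:comp}, since a weak Poisson structure in finite dimensions is a Poisson structure.
\end{proof}

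\begin{remark}
Compactness cannot be omitted from the first claim. For complex semisimple $G$, the Gauss-Dirac structure \cite{abm} is a Dirac complement.
\end{remark}

\appendix
\section{A Hilbert Lie group with rational periods}\label{app}

We prove Lemma \ref{lem:alg}. The algebra $\B$ will be a Sobolev-type completion of the matrix algebras defining the universal UHF algebra.

\subsection{The algebra}
For $n\ge1$ let $\B_n$ be the algebra of complex $n!\times n!$ matrices, embedded in $\B_{n+1}$ by $x\mapsto x\otimes1$. The union $\B_\infty$ carries the normalized trace $\tau$, the norm $|x|=\tau(x^*x)^{1/2}$, and the operator norm $\|x\|_{\on{op}}$. On $\B_n$ we have $\|x\|_{\on{op}}\le\sqrt{n!}\,|x|$. Let $\pp_n$ be the orthogonal projection onto $\B_n$, and $d_n(x)=|x-\pp_nx|$ the distance to $\B_n$. Define a pre-Hilbert norm on $\B_\infty$ by
\[ \|x\|^2=|x|^2+\sum_{n\ge1}\big((n+1)!\,d_n(x)\big)^2.\]
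Write $\pp_mx=\pp_1x+\sum_{n<m}(\pp_{n+1}x-\pp_nx)$, and note that $|\pp_{n+1}x-\pp_nx|\le d_n(x)$. By the Cauchy-Schwarz inequality,
\[ \|\pp_mx\|_{\on{op}}\le|x|+\sum_{n\ge1}\sqrt{(n+1)!}\;d_n(x)\le2\|x\|\]
for all $m$; in particular $\|x\|_{\on{op}}\le2\|x\|$. It follows that $|xy|\le2|x|\,\|y\|$, and
\[ d_n(xy)\le|(x-\pp_nx)\,y|+|(\pp_nx)(y-\pp_ny)|\le2\|y\|\,d_n(x)+2\|x\|\,d_n(y).\]
Hence $\|xy\|\le4\|x\|\,\|y\|$. The completion $\B$ is thus a separable Hilbert space with a continuous product and a continuous trace $\tau$. Its group $\B^\times$ of invertible elements is open, and is a Lie group with Lie algebra $\B$.

\subsection{The metric and its periods}
For a real constant $c\neq 0$, the form $X\cdot Y=c\,\on{Re}\tau(XY)$ is continuous, symmetric and $\Ad$-invariant. The subspaces $\B_1$ and $\B_{n+1}\ominus\B_n$ are mutually orthogonal for both $|\cdot|$ and $\|\cdot\|$, and $\B$ is their Hilbert sum. If $X\in\B$ has a nonzero component $X'$ in one of them, then $\tau(XX'^*)=|X'|^2\ne0$. So the form is a weak metric.

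For $N\ge2$, the group $\pi_3(\on{GL}(N,\CC))$ is infinite cyclic, generated by the inclusion of $\SU(2)$ as a diagonal block. Choose $c$ such that the Cartan 3-form for $c\,\on{Re}\on{tr}(XY)$ has integral $1$ over $\SU(2)$. Since $\tau=\on{tr}/n!$ on $\B_n$, integration of the Cartan 3-form of $\B^\times$ gives isomorphisms
\[ \pi_3(\B_n^\times)\to\tfrac1{n!}\Z,\qquad n\ge2,\]
compatible with the inclusions. Let $h_n\colon S^3_n\to\B_n^\times$ be a based map with integral $1/n!$. Then $h_n$ is based homotopic, within $\B_{n+1}^\times$, to the composition of $h_{n+1}$ with the map $S^3_n\to S^3_{n+1}$ of degree $n+1$. The maps $h_n$ and these homotopies define $h\colon\Tel\to\B^\times$. The pullback of the Cartan class takes the value $1/n!$ on $S^3_n$, and so is the inclusion $\Q\to\R$. \qed

\end{document}
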